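\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[A short proof for discount mean field games]
{A short proof of well-posedness and stability for first-order discount mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mitake and Terai that a first-order discount
mean field game with local coupling has exactly one weak solution, including the
viscosity supersolution property. It uses one convex minimization and one integral
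inequality, and no duality theory. The same two tools give their stability theorem
and their selection condition for the vanishing discount limit, with strong
convergence of the densities and with no restriction on the growth exponents.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the discount mean field game system
\begin{equation}\label{DP}
\begin{cases}
\ \ep u^\ep+H(x,Du^\ep)=f(x,m^\ep) &\text{in }\T,\\
\ \ep m^\ep-\Div\big(m^\ep D_pH(x,Du^\ep)\big)=\ep &\text{in }\T,
\end{cases}
\end{equation}
on $\T=\R^d/\mathbb Z^d$, where $\ep>0$ is given and the unknowns are a value
function $u^\ep$ and a probability density $m^\ep$. Its formal limit as $\ep\to0$ is
the ergodic problem
\begin{equation}\label{EP}
\begin{cases}
\ H(x,Du)=f(x,m)+\lambda &\text{in }\T,\\
\ -\Div\big(mD_pH(x,Du)\big)=0 &\text{in }\T,
\end{cases}
\end{equation}
in which the constant $\lambda$ is a further unknown.

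Mean field games originate in \cite{LL,HMC}. First-order systems with local coupling
need not have classical solutions. Weak solutions were constructed by convex duality
in \cite{C,CG}, and by monotonicity methods in \cite{FG}. The vanishing discount limit
for \eqref{DP} was taken up in \cite{GMT}. Working with the weak solutions of
\cite{C,CG}, Mitake and Terai \cite{MT} proved that \eqref{DP} is well posed. Under a
relation between $d$ and the growth exponents, they also showed that subsequential
limits solve \eqref{EP} and obey a selection condition. Terai \cite{T} has recently
built on these results to study convergence of the whole family. Another existence
proof, which covers nonseparable Hamiltonians but does not address uniqueness, is due
to Ferreira, Gomes and \"U\c{c}er \cite{FGU}. It combines a $p$-Laplacian
regularization with the theory of monotone operators.

The well-posedness proof in \cite{MT} solves two optimization problems, links them by
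Sion's minimax theorem, and shows that weak solutions and pairs of minimizers are the
same thing. The supersolution property comes from solving a Hamilton--Jacobi equation
for each term of a minimizing sequence. The stability proof needs, in addition, the
ergodic duality theory of \cite{CG} and a recovery sequence built from a Poisson
equation, which is the source of the restriction on the exponents.

Our aim is to show that all of this can be avoided. We minimize one functional, whose
coercivity is uniform down to $\ep=0$. This gives existence and, by letting $\ep\to0$,
a solution of \eqref{EP}. The rest follows from one inequality, Lemma~\ref{lem:key},
obtained by testing the transport equation. It shows that $u^\ep$ is the
\emph{largest} almost everywhere subsolution of its Hamilton--Jacobi equation, and this
yields both uniqueness and the supersolution property.

The ingredients have precedents. The functional is that of \cite{CG,MT}, written in
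normalized variables. Eliminating the density and reading the transport equation as an
Euler--Lagrange equation is done by Evans \cite{E} for a logarithmic coupling, and by
Alharbi, Ashrafyan and Gomes \cite{AAG} for an undiscounted boundary value problem
with power growth. Proposition~\ref{prop:EL} adapts that step. Densities are compared
by the monotonicity argument of Lasry and Lions \cite{LL}, which is applied directly to
weak solutions of \eqref{EP} in \cite{T}. Estimate \eqref{mono} is the computation
behind the selection condition in \cite{GMT,MT}; we use it to prove stability as well.
Maxima of solutions appear in the uniqueness proofs of \cite{C,MT}. The bump
construction comes from Perron's method \cite{I}, and is used for \eqref{EP} in
\cite{T}. What we add is the short route through the uniform estimate and the
maximality of $u^\ep$, and the stronger statements that result.

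\subsection{Assumptions}
We assume that the following hold for some $q,r>1$ and $C>0$.
\begin{enumerate}[label=(H\arabic*)]
\item $f\in C(\T\times[0,\infty))$, each $f(x,\cdot)$ is strictly increasing, and
\[
C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C .
\]
\item $H\in C(\T\times\R^d)$, each $H(x,\cdot)$ is convex and differentiable, its
gradient $D_pH$ is continuous on $\T\times\R^d$, and
\[
C^{-1}|\xi|^{r}-C\le H(x,\xi)\le C|\xi|^{r}+C .
\]
\end{enumerate}
These are the hypotheses of \cite{MT}, except that $H$ need not be strictly convex.
We write
\[
p:=\frac q{q-1},\qquad W:=W^{1,pr}(\T),\qquad
\langle u\rangle:=u-\int u,\qquad a_+:=\max\{a,0\}.
\]
Unmarked integrals are over $\T$ with respect to $dx$, and $\|\cdot\|_s$ is the norm
of $L^s(\T)$.

To treat both problems together, consider for $\ep\ge0$ the system
\begin{equation}\label{P}
\ep v+H(x,Dv)=f(x,m)+\lambda,\qquad
\ep m-\Div\big(mD_pH(x,Dv)\big)=\ep\qquad\text{in }\T.
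\end{equation}

\begin{definition}
A triple $(v,m,\lambda)\in W\times L^q(\T)\times\R$ is a \emph{weak solution} of
\eqref{P} if
\begin{enumerate}[label=(\roman*)]
\item $m\ge0$ a.e., $\int m=1$, and $mD_pH(x,Dv)$ is integrable;
\item $\ep v+H(x,Dv)\le f(x,m)+\lambda$ a.e., with equality a.e.\ in $\{m>0\}$;
\item for every $\psi\in C^\infty(\T)$,
\begin{equation}\label{FP}
\int m\big(\ep\psi+D_pH(x,Dv)\cdot D\psi\big)=\ep\int\psi .
\end{equation}
\end{enumerate}
The case $\ep>0$, $\lambda=0$ defines the weak solutions $(v,m)$ of \eqref{DP}, and
the case $\ep=0$ defines those of \eqref{EP}. Both notions are the ones in \cite{MT}.
\end{definition}

\subsection{Main results}

\begin{theorem}[Well-posedness]\label{thm:wp}
For every $\ep>0$, system \eqref{DP} has exactly one weak solution
$(u^\ep,m^\ep)\in W\times L^q(\T)$. Every $\phi\in W$ with
\begin{equation}\label{sub}
\ep\phi+H(x,D\phi)\le f(x,m^\ep)\quad\text{a.e.\ in }\T
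\end{equation}
satisfies $\phi\le u^\ep$ a.e. If $pr>d$, then $\ep u^\ep+H(x,Du^\ep)\ge f(x,0)$ in
$\T$ in the viscosity sense.
\end{theorem}

\begin{theorem}[Stability]\label{thm:st}
Every sequence $\ep_n\to0^+$ has a subsequence along which
\[
\langle u^{\ep_n}\rangle\rightharpoonup\bar u\ \text{ weakly in }W,\qquad
m^{\ep_n}\to m\ \text{ strongly in }L^q(\T),\qquad
\ep_n\int u^{\ep_n}\to-\lambda,
\]
where $(\bar u,m,\lambda)$ is a weak solution of \eqref{EP}. If $pr>d$, then
$H(x,D\bar u)\ge f(x,0)+\lambda$ in $\T$ in the viscosity sense.
\end{theorem}

\begin{theorem}[Selection condition]\label{thm:sel}
Let $(\bar u,m,\lambda)$ be the weak limit in $W\times L^q(\T)\times\R$ of
$(\langle u^{\ep_n}\rangle,m^{\ep_n},-\ep_n\int u^{\ep_n})$ for some $\ep_n\to0^+$.
Then $\bar u$ minimizes $\int\langle u\rangle m$ over
\[
\mathcal E:=\{u\in W:\ (u,m,\lambda)\text{ is a weak solution of \eqref{EP}}\}.
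\]
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{MT} (arXiv numbering). There, the
last two assume $\frac r{r-1}\le\frac{qd}{d-q}$ when $q<d$, and the densities converge
weakly. The examples and the results on uniqueness sets for \eqref{EP} in \cite{MT}
are a separate matter and are not treated here.

Besides basic measure theory, we use only the following textbook facts
\cite[Chapter I]{ET}, \cite[Chapter 7]{GT}. A convex function on a Banach space that
is bounded on bounded sets is continuous, hence weakly lower semicontinuous. The space
$W$ is reflexive, contains $C^\infty(\T)$ densely, satisfies the Poincar\'e inequality
$\|\langle v\rangle\|_{pr}\le C\|Dv\|_{pr}$, and embeds compactly in $C(\T)$ if
$pr>d$. Finally, $\max\{u,\phi\}\in W$ for $u,\phi\in W$, with gradient $D\phi$ a.e.\
in $\{\phi>u\}$ and $Du$ a.e.\ elsewhere; the same holds on a ball.

Theorems \ref{thm:wp}, \ref{thm:st} and \ref{thm:sel} are proved in Sections
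\ref{sec:wp}, \ref{sec:st} and \ref{sec:sel}, respectively.

\section{Well-posedness of the discount system}\label{sec:wp}

\subsection{A single optimization problem}
For $a\in\R$, let $g(x,a)\ge0$ be the unique number with
$f(x,g(x,a))=\max\{a,f(x,0)\}$. By (H1), $g$ is well defined, continuous, and
nondecreasing in $a$, and it vanishes for $a\le f(x,0)$. For $m\ge0$,
condition (ii) says exactly that
\begin{equation}\label{m}
m=g\big(x,\ep v+H(x,Dv)-\lambda\big)\quad\text{a.e.}
\end{equation}
The function $G(x,a):=\int_{-\infty}^a g(x,s)\,ds$ is nonnegative, and it is convex,
nondecreasing and $C^1$ in $a$. Since $(p-1)(q-1)=1$, (H1) gives the first of the
following bounds, and integration gives the second:
\begin{equation}\label{gG}
C^{-1}a_+^{p-1}-C\le g(x,a)\le Ca_+^{p-1}+C,\qquad
C^{-1}a_+^{p}-C\le G(x,a)\le Ca_+^{p}+C .
\end{equation}
Next, $D_pH(x,\xi)\cdot\eta\le H(x,\xi+\eta)-H(x,\xi)$ by convexity. Maximizing over
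$|\eta|=1+|\xi|$ gives $|D_pH(x,\xi)|\le C(1+|\xi|)^{r-1}$. As
$\frac1q+\frac{r-1}{pr}+\frac1{pr}=1$, H\"older's inequality shows that
\begin{equation}\label{flux}
mD_pH(x,Dv)\in L^{(pr)'}(\T;\R^d)\qquad\text{for all }m\in L^q(\T),\ v\in W.
\end{equation}

On $X:=\{v\in W:\int v=0\}\times\R$ we define, for $\ep\ge0$,
\[
J_\ep(v,\lambda):=\int G\big(x,\ep v+H(x,Dv)-\lambda\big)\,dx+\lambda .
\]
This functional is convex. It is bounded on bounded sets by (H2) and \eqref{gG}, so it
is weakly lower semicontinuous.

\begin{proposition}\label{prop:min}
Fix $\ep_0>0$. For $0\le\ep\le\ep_0$, the functional $J_\ep$ attains its minimum on
$X$, and its minimizers are bounded in $X$ uniformly in $\ep$.
\end{proposition}

\begin{proof}
Since $X$ is reflexive, it suffices to bound all $(v,\lambda)\in X$ with
$J_\ep(v,\lambda)\le J_\ep(0,0)$. Note that $J_\ep(0,0)$ does not depend on $\ep$. Put
$a:=\ep v+H(x,Dv)-\lambda$. Because $\int v=0$,
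\[
\lambda=\int\big(H(x,Dv)-a\big),\qquad\text{and so}\qquad
J_\ep(v,\lambda)=\int\big(G(x,a)-a\big)+\int H(x,Dv).
\]
By \eqref{gG} and $-a=|a|-2a_+$, we have $G(x,a)-a\ge C^{-1}a_+^p+|a|-C$. Also
$H\ge|H|-C$. Hence $\|a_+\|_p$, $\|a\|_1$ and $\|H(x,Dv)\|_1$ are bounded, and
therefore so is $\lambda$. Now (H2) gives $|Dv|^r\le C(1+a_++|v|)$. Taking $L^p$
norms and using the Poincar\'e inequality, we get
\[
\|Dv\|_{pr}^r\le C(1+\|v\|_p)\le C(1+\|Dv\|_{pr}).
\]
Since $r>1$, this bounds $v$ in $W$.
\end{proof}

\begin{proposition}\label{prop:EL}
Let $\ep\ge0$, let $(v,\lambda)$ minimize $J_\ep$, and define $m$ by \eqref{m}. Then
$(v,m,\lambda)$ is a weak solution of \eqref{P}.
\end{proposition}

\begin{proof}
Condition (ii) holds by construction, $0\le m\in L^q(\T)$ by \eqref{gG}, and
$mD_pH(x,Dv)$ is integrable by \eqref{flux}. Let $(\psi,\mu)\in X$ with $\psi$ smooth.
For $|t|\le1$, the $t$-derivative of the integrand of $J_\ep(v+t\psi,\lambda+t\mu)$ is
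dominated by a constant times $(1+|v|+|Dv|^r)^p\in L^1(\T)$. We may thus
differentiate under the integral at $t=0$:
\[
\int m\big(\ep\psi+D_pH(x,Dv)\cdot D\psi\big)+\mu\Big(1-\int m\Big)=0 .
\]
Taking $\psi=0$ gives $\int m=1$, and hence \eqref{FP} for constant test functions.
Taking $\mu=0$ gives \eqref{FP} for those of mean zero. So (i) and (iii) hold.
\end{proof}

\subsection{Existence, maximality and uniqueness}

\begin{lemma}\label{lem:key}
Let $\ep\ge0$ and let $(v,m,\lambda)$ be any weak solution of \eqref{P}. Then
\begin{equation}\label{key}
\ep\int(\phi-v)\le\int m\big(\ep\phi+H(x,D\phi)-f(x,m)-\lambda\big)
\qquad\text{for all }\phi\in W.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux} and density, \eqref{FP} holds for $\psi=\phi-v$. The convexity of $H$
then gives
\[
\ep\int(\phi-v)\le\int m\big(\ep\phi+H(x,D\phi)-\ep v-H(x,Dv)\big),
\]
where each term in parentheses lies in $L^p(\T)$. Now use the equality in (ii).
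\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{Existence.} Propositions \ref{prop:min} and \ref{prop:EL} provide a weak
solution $(v,m,\lambda)$ of \eqref{P}. Then $(v-\lambda/\ep,m)$ is a weak solution of
\eqref{DP}.

\smallskip
\emph{Maximality.} Let $(u,m)=(u^\ep,m^\ep)$ be any weak solution of \eqref{DP}, and
let $\phi\in W$ satisfy \eqref{sub}. Then $\max\{u,\phi\}$ also satisfies \eqref{sub}.
Inserting it in \eqref{key} gives $\ep\int(\phi-u)_+\le0$, so $\phi\le u$ a.e.

\smallskip
\emph{Uniqueness.} Let $(u_1,m_1)$ and $(u_2,m_2)$ be weak solutions. By \eqref{key}
and (ii),
\[
\ep\int(u_2-u_1)\le\int m_1\big(f(x,m_2)-f(x,m_1)\big).
\]
Adding the same inequality with the indices exchanged, we obtain
\[
\int(m_1-m_2)\big(f(x,m_1)-f(x,m_2)\big)\le0 .
\]
As $f(x,\cdot)$ is strictly increasing, $m_1=m_2$ a.e. Maximality now gives
$u_2\le u_1$ and $u_1\le u_2$.

\smallskip
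\emph{Supersolution property.} Let $pr>d$, so that $u=u^\ep$ is continuous. If the
property fails, there are a point $x_0$ and a $C^1$ function $\varphi$ such that
$u-\varphi$ has a local minimum, equal to $0$, at $x_0$, and
\[
\ep\varphi(x_0)+H(x_0,D\varphi(x_0))<f(x_0,0).
\]
Subtracting $|x-x_0|^2$ from $\varphi$, we make the minimum strict. Choose a small
ball $B$ centered at $x_0$, and then $\delta>0$, such that $\varphi+\delta<u$ on
$\partial B$ and
\[
\ep(\varphi+\delta)+H(x,D\varphi)\le f(x,0)\quad\text{in }B .
\]
Set $\phi:=\max\{u,\varphi+\delta\}$ in $B$ and $\phi:=u$ elsewhere. Then $\phi=u$
near $\partial B$, so $\phi\in W$. It satisfies \eqref{sub}, because
$f(x,0)\le f(x,m^\ep)$. But $\phi>u$ near $x_0$, contrary to maximality.
\end{proof}

\section{Compactness and stability}\label{sec:st}

For $0<\ep\le1$, let $(v^\ep,\lambda^\ep)$ minimize $J_\ep$. By
Proposition~\ref{prop:EL} and uniqueness, $u^\ep=v^\ep-\lambda^\ep/\ep$, and $m^\ep$ is
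given by \eqref{m}. In particular, $v^\ep=\langle u^\ep\rangle$ and
$\lambda^\ep=-\ep\int u^\ep$. Proposition~\ref{prop:min} and \eqref{gG} give
\begin{equation}\label{bound}
\|v^\ep\|_W+|\lambda^\ep|+\|m^\ep\|_q\le C\qquad\text{for }0<\ep\le1 .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $(u,m,\lambda)$ be a weak solution of \eqref{EP} with $\int u=0$. Then the
nonnegative function $R^\ep:=(m^\ep-m)\big(f(x,m^\ep)-f(x,m)\big)$ satisfies
\begin{equation}\label{mono}
\int R^\ep\le\ep\int\big(um^\ep-v^\ep m\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{key} to $(v^\ep,m^\ep,\lambda^\ep)$ with $\phi=u$, and to
$(u,m,\lambda)$, whose discount is zero, with $\phi=v^\ep$. Together with (ii), this
gives
\begin{align*}
0&\le\int m^\ep\big(\ep u+f(x,m)-f(x,m^\ep)+\lambda-\lambda^\ep\big),\\
0&\le\int m\big(-\ep v^\ep+f(x,m^\ep)-f(x,m)+\lambda^\ep-\lambda\big).
\end{align*}
Add the two lines and use $\int m^\ep=\int m=1$.
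\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}]
By \eqref{bound}, a subsequence of $z_n:=(v^{\ep_n},\lambda^{\ep_n})$ converges weakly
in $X$ to some $(\bar u,\lambda)$. The mean value theorem, (H2) and \eqref{gG} give
\[
|J_\ep(v,\mu)-J_0(v,\mu)|\le C\ep\int\big(1+|\mu|+|v|+|Dv|^r\big)^p ,
\]
so $J_\ep\to J_0$ uniformly on bounded subsets of $X$. Hence, for every $z\in X$,
\[
J_0(\bar u,\lambda)\le\liminf_{n\to\infty}J_0(z_n)
=\liminf_{n\to\infty}J_{\ep_n}(z_n)\le\lim_{n\to\infty}J_{\ep_n}(z)=J_0(z).
\]
By Proposition~\ref{prop:EL}, $(\bar u,m,\lambda)$ is a weak solution of \eqref{EP},
where $m:=g(x,H(x,D\bar u)-\lambda)$.

Lemma~\ref{lem:mono} with $u=\bar u$ and \eqref{bound} show that $R^{\ep_n}\to0$ in
$L^1(\T)$, and thus a.e.\ along a further subsequence. Since $f(x,\cdot)$ is strictly
increasing, $m^{\ep_n}\to m$ a.e. Expanding $R^\ep$ and using (H1) and Young's
inequality, we find
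\[
(m^\ep)^q\le C\big(1+m^q+R^\ep\big).
\]
So the functions $|m^{\ep_n}-m|^q$ are uniformly integrable, and $m^{\ep_n}\to m$ in
$L^q(\T)$ by Vitali's theorem.

Finally, let $pr>d$, so that $v^{\ep_n}\to\bar u$ uniformly. Suppose that $\varphi$ is
$C^1$ and that $\bar u-\varphi$ has a strict local minimum at $x_0$. Then, for large
$n$, $v^{\ep_n}-\varphi$ has a local minimum at a point $x_n$, with $x_n\to x_0$. By
Theorem~\ref{thm:wp},
\[
\ep_nv^{\ep_n}(x_n)+H(x_n,D\varphi(x_n))\ge f(x_n,0)+\lambda^{\ep_n}.
\]
In the limit, $H(x_0,D\varphi(x_0))\ge f(x_0,0)+\lambda$.
\end{proof}

\section{The selection condition}\label{sec:sel}

The last step is the same as in \cite{MT}.

\begin{proof}[Proof of Theorem \ref{thm:sel}]
By Theorem~\ref{thm:st} and the uniqueness of weak limits, $\bar u\in\mathcal E$.
Moreover $\bar u=\langle\bar u\rangle$. If $u\in\mathcal E$, then
$\langle u\rangle\in\mathcal E$, and \eqref{mono} gives
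\[
\int\langle u^{\ep_n}\rangle m\le\int\langle u\rangle m^{\ep_n}.
\]
Since $m\in L^q(\T)$ and $W\subset L^p(\T)$, both sides pass to the limit, and
$\int\langle\bar u\rangle m\le\int\langle u\rangle m$.
\end{proof}

\end{document}
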